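# Kalai's $3^d$ conjecture for hyperplane sections of Hanner polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Kalai's $3^d$ conjecture, with its equality case, for all central hyperplane sections of Hanner polytopes and for their polars. This covers every centrally symmetric $d$-polytope with at most $2d+2$ vertices or at most $2d+2$ facets. We also prove that every centrally symmetric $d$-polytope has at least $2d(d-1)$ edges, and that for $d\ge4$ only the cross-polytope attains this bound.

## 1. Introduction and main theorem

How few faces can a centrally symmetric polytope have? The expected minimizers are the *Hanner polytopes*, which are generated from symmetric segments by Cartesian products, polarity and linear isomorphisms. In 1989 Kalai [Kal] proposed the following answer.

**Conjecture 1.1** ($3^d$ conjecture). *A centrally symmetric $d$-polytope has at least $3^d$ non-empty faces, and only Hanner polytopes have exactly $3^d$.*

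The inequality is known in the following cases:

- simplicial and simple polytopes, by Stanley [Sta], building on Bárány and Lovász [BL];
- dimensions $d\le4$, by Sanyal, Werner and Ziegler [SWZ];
- Hansen polytopes of split graphs [FHSZ];
- unconditional and locally anti-blocking polytopes, by Sanyal and Winter [SW], with an independent proof of the unconditional case by Chambers and Portnoy [CP].

The companion conjecture on full flags has fared better. Faifman, Vernicos and Walsh [FVW] proved it for unconditional polytopes, and Chor [Cho] proved it for locally anti-blocking ones. Winter [Win] then deduced the general inequality from the symmetric Mahler conjecture, a proof of which has been announced by OpenAI [OAI]. No such deduction is known for Conjecture 1.1, and we do not use these results.

Every centrally symmetric polytope is a central section of a cube. Conjecture 1.1 is therefore a statement about sections of Hanner polytopes of arbitrary codimension. Our main theorem settles codimension one.

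**Theorem 1.2.** *Let $H\subseteq\mathbb R^{d+1}$ be a $(d+1)$-dimensional Hanner polytope, and let $P$ be its intersection with any hyperplane through the origin. Then $P$ has at least $3^d$ non-empty faces, with equality if and only if $P$ is a Hanner polytope.*

The hyperplane need not be in general position. This matters because hyperplanes that contain faces of $H$ can produce sections with few faces. Examples are the central hypersimplices, with which [SWZ] disproved a stronger conjecture of Kalai. The analogue of Theorem 1.2 for Mahler's inequality is due to Karasev [Kar].

**Corollary 1.3.** *Conjecture 1.1, with its equality case, holds for:*

1. *all projections of Hanner polytopes along a line;*
2. *all centrally symmetric $d$-polytopes with at most $2d+2$ facets or at most $2d+2$ vertices;*
3. *the polytopes $H\cap\{|\ell|\le1\}$, $\operatorname{conv}(H\cup\{\pm v\})$ and $H+[-v,v]$, for any Hanner polytope $H$, linear functional $\ell$ and vector $v$.*

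Our second theorem applies to every centrally symmetric polytope. Stanley [Sta] showed that among the *simplicial* ones the cross-polytope minimizes each face number. For general polytopes this fails in the high face dimensions, as the cube shows. We prove that it remains true for edges. A cruder general bound appears in [AL, Section 7].

**Theorem 1.4.** *Every centrally symmetric $d$-polytope has at least $2d(d-1)$ edges. For $d\ge4$, equality holds only for linear images of the cross-polytope.*

By polarity, the same bound holds for faces of dimension $d-2$, with the cube as the minimizer. For $d=3$ both the cube and the octahedron have $12$ edges.

We do not prove Conjecture 1.1 in general. Remark 3.3 describes what is missing in higher codimension.

## 2. Notations and preliminaries

Symmetric polytopes are centered at the origin. For a polytope $P$, let $L(P)$ be the set of its non-empty faces, including $P$ itself, and put $s(P)=|L(P)|$. We write $f_1(P)$ for the number of edges, and $F\vee G$ for the smallest face containing the faces $F$ and $G$. The bracket $[\,\cdot\,]$ equals $1$ for a true statement and $0$ for a false one.

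We have $s(P^\circ)=s(P)$ and $s(P\times Q)=s(P)s(Q)$. Hence an $n$-dimensional Hanner polytope has exactly $3^n$ non-empty faces.

We use Euler's relation in the following form. For faces $F\subsetneq G$, where $F$ may be the empty face of dimension $-1$,
$$\sum_{F\subseteq K\subseteq G}(-1)^{\dim K}=0. \tag{1}$$

### 2.1 Sketch of the proof and plan of the paper

A hyperplane through the origin sorts the faces of $H$ into three groups: those on the positive side, those on the negative side, and those whose relative interior meets the hyperplane. The third group is the face poset of the section. We must show that it is at least as large as the first.

In Section 2.2 we associate with each polytope the Coxeter transformation of its face poset. Hanner polytopes are exactly those for which its square is, up to sign, the antipodal map. In Section 2.3 we turn this identity into a rank inequality. Section 3 deduces the inequality in Theorem 1.2. Section 4 shows that in the case of equality the identity passes to the section.

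Section 5 proves Theorem 1.4 by a volume argument and is independent of the rest.

### 2.2 The Coxeter transformation of a polytope

Let $P$ be centrally symmetric and let $F,G\in L(P)$. If $x\in F\cap G$, then $F\vee(-G)$ contains $x$ and $-x$. It therefore contains the origin, and equals $P$. We say that $P$ has *property* (H) if the converse also holds, so that
$$F\cap G\neq\emptyset\iff F\vee(-G)=P\qquad\text{for all }F,G\in L(P).$$
Equivalently, any two disjoint faces lie in distinct parallel supporting hyperplanes.

**Proposition 2.1** ([Han], [HL]). *A centrally symmetric polytope has property (H) if and only if it is a Hanner polytope.*

Hanner [Han] showed that (H) is equivalent to the 3.2 intersection property. Hansen and Lima [HL] showed that the unit balls with that property are exactly the Hanner polytopes.

The inequality part of Theorem 1.2 needs only the easy direction, which we recall. Segments have (H). Disjoint faces of a product are disjoint in some factor, so (H) passes to products. Polarity exchanges the conditions "$F\cap G=\emptyset$" and "$F\vee G=P$" on proper faces, so (H) passes to polars.

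Let $b$ be a non-degenerate bilinear form, not necessarily symmetric, on a finite-dimensional real vector space. Its *Coxeter transformation* is the operator $C$ defined by $b(x,Cy)=b(y,x)$. If $b$ has Gram matrix $\Gamma$, then $C=\Gamma^{-1}\Gamma^{T}$. Up to sign conventions this is a standard notion from the representation theory of posets; see [Lad].

For a centrally symmetric polytope $P$, define matrices indexed by $L(P)$:
$$Z_P(F,G)=[F\subseteq G],\qquad D_P=\operatorname{diag}\big((-1)^{\dim F}\big),\qquad \Sigma_P(F,G)=[G=-F].$$
The involution $\Sigma_P$ commutes with $Z_P$ and $D_P$. By (1) we have $Z_PD_PZ_P=D_P$, that is,
$$Z_P^{-1}=D_PZ_PD_P. \tag{2}$$
Put $C_P=Z_P^{-1}Z_P^T$.

**Proposition 2.2.** *A centrally symmetric $n$-polytope $P$ is a Hanner polytope if and only if $C_P^2=(-1)^n\Sigma_P$.*

*Proof.* We omit the subscript $P$. By (2), $C=DZDZ^T$ and $C^{-1}=DZ^TDZ$. Using (1),
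$$C(F,G)=(-1)^{\dim F}\sum_{K\supseteq F\vee G}(-1)^{\dim K}=(-1)^{\dim F+n}\,[F\vee G=P],$$
$$C^{-1}(F,G)=(-1)^{\dim F}\sum_{\emptyset\ne K\subseteq F\cap G}(-1)^{\dim K}=(-1)^{\dim F}\,[F\cap G\ne\emptyset].$$
Since $(C\Sigma)(F,G)=C(F,-G)$, property (H) says exactly that $C\Sigma=(-1)^nC^{-1}$. This is equivalent to $C^2=(-1)^n\Sigma$. Now apply Proposition 2.1. ∎

### 2.3 A rank lemma

**Lemma 2.3.** *Let $b$ be a non-degenerate bilinear form on a finite-dimensional real space $E$, with Coxeter transformation $C$. Let $\Sigma$ be a linear involution preserving $b$, and suppose that $C^2=\varepsilon\Sigma$ with $\varepsilon\in\{\pm1\}$. Let $U\subseteq E$ be a subspace on which $b$ is non-degenerate and which satisfies $b(U,\Sigma U)=0$. Put*
$$E_0=\{x\in E: b(x,U+\Sigma U)=0\}.$$
*Then $E_0$ is $\Sigma$-invariant, $b$ is non-degenerate on $E_0$, and:*

(i) $\dim E_0=\dim E-2\dim U\ \ge\ \dim U$.

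(ii) *If $\dim E_0=\dim U$, then the Coxeter transformation $C_0$ of $b|_{E_0}$ satisfies $C_0^2=-\varepsilon\,\Sigma|_{E_0}$.*

*Proof.* For $\tau=\pm1$, let $E^\tau$ be the $\tau$-eigenspace of $\Sigma$. The two eigenspaces are $b$-orthogonal in both orders. Hence $C$ restricts to the Coxeter transformation $C_\tau$ of $b|_{E^\tau}$, and
$$C_\tau=\tau\varepsilon\,C_\tau^{-1}. \tag{3}$$

Fix a basis $u_1,\dots,u_a$ of $U$, and let $\alpha$ be its Gram matrix, which is invertible. We have $b(\Sigma U,U)=b(U,\Sigma U)=0$. So, for either $\tau$, the vectors $(u_i+\tau\Sigma u_i)/\sqrt2$ have the same Gram matrix $\alpha$. They are therefore a basis of a subspace $U^\tau\subseteq E^\tau$, and $U+\Sigma U=U^+\oplus U^-$.

It follows that $E_0=E_0^+\oplus E_0^-$, where
$$E_0^\tau=\{x\in E^\tau:b(x,U^\tau)=0\},\qquad E^\tau=U^\tau\oplus E_0^\tau .$$
This proves the dimension formula in (i).

Choose a basis of $E_0^\tau$. The Gram matrix of $b|_{E^\tau}$ takes the form
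$$\begin{pmatrix}\alpha&\gamma_\tau\\0&\beta_\tau\end{pmatrix},$$
so $\beta_\tau$ is invertible and $b|_{E_0}$ is non-degenerate. Set
$$r=\alpha^{-1}\alpha^T,\qquad p_\tau=\alpha^{-1}\gamma_\tau,\qquad q_\tau=\beta_\tau^{-1}\gamma_\tau^T,\qquad c_\tau=\beta_\tau^{-1}\beta_\tau^T .$$
Note that $r$ does not depend on $\tau$, and that $c_\tau$ is the matrix of $C_0$ on $E_0^\tau$. We have
$$C_\tau=\begin{pmatrix}I&-p_\tau\\0&I\end{pmatrix}\begin{pmatrix}r&0\\q_\tau&c_\tau\end{pmatrix}.$$
The first block row of $C_\tau$ is $(r-p_\tau q_\tau,\ -p_\tau c_\tau)$. The first block row of $C_\tau^{-1}$ is $(r^{-1},\ r^{-1}p_\tau)$. Comparing them by (3) gives
$$p_\tau q_\tau=r-\tau\varepsilon\, r^{-1},\qquad p_\tau c_\tau=-\tau\varepsilon\,r^{-1}p_\tau . \tag{4}$$
Adding the first identity over the two values of $\tau$, we obtain
$$\begin{pmatrix}p_+&p_-\end{pmatrix}\begin{pmatrix}q_+\\q_-\end{pmatrix}=2r. \tag{5}$$
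The right-hand side has rank $a$, and the first factor on the left has $\dim E_0$ columns. This proves (i).

Suppose now that $\dim E_0=a$. Then both factors in (5) are invertible square matrices. So each $p_\tau$ is injective, each $q_\tau$ is surjective, and $\operatorname{Im}p_+\cap\operatorname{Im}p_-=0$.

By (4), the matrix $X_\tau=r-\tau\varepsilon r^{-1}$ has the same image as $p_\tau$. The matrices $X_+$ and $X_-$ commute, so the image of $X_+X_-$ lies in $\operatorname{Im}p_+\cap\operatorname{Im}p_-=0$. Hence $X_{-\tau}p_\tau=0$, which means $r^{-2}p_\tau=-\tau\varepsilon\,p_\tau$. Applying the second identity of (4) twice,
$$p_\tau c_\tau^2=r^{-2}p_\tau=-\tau\varepsilon\,p_\tau .$$
As $p_\tau$ is injective, $c_\tau^2=-\tau\varepsilon I$. This is (ii). ∎

## 3. The inequality part of the main theorem

Call a family $A\subseteq L(H)$ *one-sided* if no member of $A$ is contained in a member of $-A$. In particular, $A$ and $-A$ are then disjoint.

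**Proposition 3.1.** *A one-sided family of faces of an $n$-dimensional Hanner polytope $H$ has at most $3^{n-1}$ members.*

*Proof.* We apply Lemma 2.3 with
$$E=\mathbb R^{L(H)},\qquad b(x,y)=x^TZ_Hy,\qquad \Sigma=\Sigma_H,\qquad U=\mathbb R^A. \tag{6}$$
By Proposition 2.2, $C^2=\varepsilon\Sigma$ with $\varepsilon=(-1)^n$. When faces are ordered by dimension, every principal submatrix of $Z_H$ is unitriangular. So $b$ is non-degenerate on $E$ and on $U$. One-sidedness says that $b(U,\Sigma U)=0$. The lemma gives $3^n-2|A|\ge|A|$. ∎

*Proof of the inequality in Theorem 1.2.* Write $P=H\cap\ker\ell$ for a non-zero linear functional $\ell$, and define
$$A=\{F\in L(H):\ell>0\text{ on }\operatorname{relint}F\},\qquad S=\{F\in L(H):\operatorname{relint}F\cap\ker\ell\ne\emptyset\}.$$
Relative interiors are connected, so $L(H)=A\sqcup(-A)\sqcup S$. Each member of $A$ contains a point where $\ell>0$, while $\ell\le0$ on every member of $-A$. Thus $A$ is one-sided.

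For $F\in S$, the set $F\cap\ker\ell$ is a face of $P$ with relative interior $\operatorname{relint}F\cap\ker\ell$. These relative interiors partition $P$. Moreover, if $F\cap\ker\ell\subseteq G$ for some $G\in S$, then $G$ meets $\operatorname{relint}F$, and so $F\subseteq G$. Hence
$$S\to L(P),\qquad F\mapsto F\cap\ker\ell, \tag{7}$$
is an isomorphism of posets, and it commutes with negation. By Proposition 3.1,
$$s(P)=3^{d+1}-2|A|\ \ge\ 3^{d+1}-2\cdot3^d=3^d. \tag{8}$$
∎

**Remark 3.2.** When $H$ is a cube and the hyperplane is generic, Proposition 3.1 for the family $A$ above amounts to the Erdős–Ko–Rado bound for the $1/3$-biased measure. That case can be proved by cyclically permuting the three states of each coordinate, in the spirit of Katona [Kat]. Lemma 2.3 replaces this symmetry, which a general Hanner polytope does not visibly have.

**Remark 3.3.** Let $V=\ker\ell_1\cap\dots\cap\ker\ell_m$ have codimension $m$ in $\mathbb R^n$, and put $V_j=\bigcap_{i<j}\ker\ell_i$. Let $A_j$ consist of the faces $F$ of $[-1,1]^n$ for which $\operatorname{relint}F\cap V_j$ is non-empty and contained in $\{\ell_j>0\}$. Each $A_j$ is one-sided. The faces outside $\bigcup_j(A_j\cup-A_j)$ correspond to the faces of $[-1,1]^n\cap V$.

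The inequality in Conjecture 1.1 would therefore follow from this statement: *any $m$ one-sided families and their negatives miss at least $3^{n-m}$ faces of the $n$-cube.* Proposition 3.1 is the case $m=1$. We do not know whether the statement is true for $m\ge2$. Our argument cannot simply be repeated, because by Proposition 2.2 a section that is not a Hanner polytope no longer satisfies the hypothesis of Lemma 2.3.

## 4. Equality case

*Proof of the equality part of Theorem 1.2.* A $d$-dimensional Hanner polytope has $3^d$ non-empty faces. Conversely, suppose that $s(P)=3^d$, and keep the notation of Section 3.

By (8), $|A|=3^d$. So, in the setting (6), we have $\dim E_0=\dim U$. Here $\varepsilon=(-1)^{d+1}$, and Lemma 2.3(ii) yields
$$C_0^2=(-1)^d\,\Sigma_H|_{E_0}. \tag{9}$$

It remains to identify $C_0$. A vector $x$ lies in $E_0$ exactly when $Z_H^Tx$ vanishes on $A\cup(-A)$. Therefore $\xi\mapsto (Z_H^T)^{-1}\xi$ is an isomorphism $\mathbb R^S\to E_0$, and it commutes with $\Sigma_H$. In these coordinates the form is
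$$b\big((Z_H^T)^{-1}\xi,\ (Z_H^T)^{-1}\xi'\big)=\xi^T(Z_H^T)^{-1}\xi'=\xi^TD_HZ_H^TD_H\,\xi',$$
where the last step uses (2).

Identify $S$ with $L(P)$ by (7). The principal submatrix of $Z_H$ on $S$ is then $Z_P$, and $\Sigma_H$ restricts to $\Sigma_P$. Let $J$ be the principal submatrix of $D_H$ on $S$. It is a diagonal matrix of signs that commutes with $\Sigma_P$.

The Gram matrix of $b|_{E_0}$ is thus $JZ_P^TJ$, and so
$$C_0=J(Z_P^T)^{-1}Z_PJ=JC_P^{-1}J .$$
Now (9) becomes $C_P^{-2}=(-1)^d\Sigma_P$, that is, $C_P^2=(-1)^d\Sigma_P$. By Proposition 2.2, $P$ is a Hanner polytope. ∎

*Proof of Corollary 1.3.* Polarity preserves both $s(P)$ and the class of Hanner polytopes. It exchanges hyperplane sections with projections along a line. This gives (1).

For (2), write $P=\{x:|\ell_i(x)|\le1,\ i=1,\dots,d+1\}$, repeating a functional if necessary. The map $(\ell_1,\dots,\ell_{d+1})$ identifies $P$ with a hyperplane section of $[-1,1]^{d+1}$. The statement about vertices is the polar one.

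For (3), the polytope $H\cap\{|\ell|\le1\}$ is isomorphic to the section of $H\times[-1,1]$ by the hyperplane $t=\ell(x)$. The polytope $\operatorname{conv}(H\cup\{\pm v\})$ is the polar of a polytope of this kind. Finally, $H+[-v,v]$ is the image of $H\times[-1,1]$ under $(x,t)\mapsto x+tv$. ∎

## 5. The number of edges

We first prove a weighted edge count for arbitrary polytopes, and then apply it to the facets of a symmetric one. Let $G$ be an $n$-polytope with $n\ge2$, and let $e$ be an edge of $G$ of length $|e|$. Put
$$\pi_G(e)=\frac{|e|\,\operatorname{vol}_{n-1}(\operatorname{proj}_{e^\perp}G)}{n\operatorname{vol}_n(G)},$$
where the projection is along the direction of $e$ within $\operatorname{aff}G$. If $G$ is a simplex, then $\pi_G(e)=1$ for every edge.

**Lemma 5.1.** *For every $n$-polytope $G$ with $n\ge2$,*
$$\sum_{e}\big(1+\pi_G(e)\big)\ \ge\ n(n+1).$$
*For $n\ge3$, equality holds only if $G$ is a simplex.*

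*Proof.* Triangulate $G$ without new vertices, and let $\sigma$ range over the $n$-simplices of the triangulation.

Fix an edge $e$ of $G$. The tangent cones, at the midpoint of $e$, of the simplices containing $e$ have disjoint interiors. They are also invariant under translation along $e$. So the projections of these simplices along $e$ have disjoint interiors. Since $\pi_\sigma(e)=1$, we get
$$\pi_G(e)\ \ge\ \sum_{\sigma\supseteq e}\frac{\operatorname{vol}_n\sigma}{\operatorname{vol}_nG}.$$
Let $i(\sigma)$ be the number of edges of $G$ with both endpoints in $\sigma$. Summing over $e$,
$$\sum_e\big(1+\pi_G(e)\big)\ \ge\ \sum_\sigma\frac{\operatorname{vol}_n\sigma}{\operatorname{vol}_nG}\,\big(f_1(G)+i(\sigma)\big).$$
Each $\sigma$ has $n+1$ vertices, and each vertex has degree at least $n$ in the graph of $G$. Hence
$$f_1(G)+i(\sigma)\ \ge\sum_{v\text{ vertex of }\sigma}\deg v\ \ge\ n(n+1). \tag{10}$$
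This proves the inequality.

Suppose that equality holds and $n\ge3$. Then (10) is an equality for every simplex $\sigma$ of every such triangulation. In other words, all vertices of $\sigma$ have degree $n$, and every edge of $G$ has an endpoint in $\sigma$. In particular, $G$ is simple.

Choose affine coordinates in which some vertex $v$ is the origin and its neighbors are the standard basis vectors $e_1,\dots,e_n$. The facets at $v$ are then given by $x_i=0$. Every other vertex satisfies $\sum x_i>1$. So $\sigma=\operatorname{conv}\{v,e_1,\dots,e_n\}$ belongs to a triangulation of $G$ without new vertices.

Assume that $G$ has a vertex $w\notin\sigma$. All $n$ neighbors of $w$ lie in $\sigma$, and $v$ is not one of them. So $w$ is adjacent to every $e_i$. Since $w$ does not lie on an edge at $v$, it has two non-zero coordinates, say $w_1$ and $w_2$. Then $w$ misses two of the facets containing $e_3$. This is impossible for a neighbor of $e_3$ in a simple polytope. Hence $G=\sigma$. ∎

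*Proof of Theorem 1.4.* The cases $d\le2$ are immediate, so let $d\ge3$ and $n=d-1$. Let $P$ be a centrally symmetric $d$-polytope. For a facet $G$ of $P$ and an edge $e\subseteq G$, define
$$\widehat G=\operatorname{conv}(G\cup\{0\}),\qquad T(G,e)=\operatorname{conv}\big(G\cup(-e)\big).$$
Central symmetry gives $T(G,e)\subseteq P$.

We compute the volume of $T(G,e)$ by slicing, as in Rogers and Shephard [RS]. Let $h$ be the distance from the origin to $\operatorname{aff}G$. For $0\le t\le1$, the slice of $T(G,e)$ parallel to $G$ at height $(1-2t)h$ is $(1-t)G-te$. Its $n$-volume is
$$(1-t)^n\operatorname{vol}_nG+t(1-t)^{n-1}\,|e|\operatorname{vol}_{n-1}(\operatorname{proj}_{e^\perp}G).$$
Integrating, and using $\operatorname{vol}\widehat G=h\operatorname{vol}_n(G)/(n+1)$, we find
$$\operatorname{vol}T(G,e)=2\big(1+\pi_G(e)\big)\operatorname{vol}\widehat G. \tag{11}$$

We claim that, for fixed $e$, the polytopes $T(G,e)$ with $G\supseteq e$ have disjoint interiors. Let $z$ be the midpoint of $e$, and let $K_G$ be the cone over $G$ with apex at the origin. The tangent cone of $K_G$ at $z$ is $K_G+\operatorname{span}(e)$, where $\operatorname{span}(e)$ is the two-dimensional linear span of $e$. This tangent cone contains $T(G,e)$. The cones $K_G$ have disjoint interiors, and so their tangent cones at the common point $z$ do too. This proves the claim, and therefore
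$$\sum_{G\supseteq e}\operatorname{vol}T(G,e)\ \le\ \operatorname{vol}P. \tag{12}$$

Sum (12) over all edges, and apply (11) and Lemma 5.1:
$$f_1(P)\operatorname{vol}P\ \ge\ 2\sum_G\operatorname{vol}\widehat G\sum_{e\subseteq G}\big(1+\pi_G(e)\big)\ \ge\ 2n(n+1)\operatorname{vol}P .$$
Thus $f_1(P)\ge2d(d-1)$.

Suppose that equality holds and $d\ge4$. By Lemma 5.1, every facet of $P$ is a simplex. Also, (12) is an equality for every edge $e$, so $P=\bigcup_{G\supseteq e}T(G,e)$. Consequently every vertex of $P$ lies either in $-e$ or in a facet containing $e$.

Let $u,v$ be vertices with $u\ne\pm v$. Choose an edge $e=[v,w]$ with $w\ne-u$. Then $u\notin-e$, so $u$ and $v$ lie in a common facet. That facet is a simplex, so $u$ and $v$ are adjacent.

If $P$ has $2N$ vertices, it therefore has $2N(N-1)$ edges. This forces $N=d$, and $P$ is a linear image of the cross-polytope. ∎

## References

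- [AL] B. Ammann, C. Löh, *A quadratic lower bound for the number of minimal geodesics*, arXiv:2311.01626.
- [BL] I. Bárány, L. Lovász, *Borsuk's theorem and the number of facets of centrally symmetric polytopes*, Acta Math. Acad. Sci. Hungar. 40 (1982).
- [Cho] A. Chor, *Kalai's flag conjecture for locally anti-blocking polytopes*, arXiv:2507.22284.
- [CP] G. R. Chambers, E. Portnoy, *A note on Kalai's $3^d$ conjecture*, Electron. J. Combin. 33(3) (2026), P3.24.
- [FHSZ] R. Freij, M. Henze, M. W. Schmitt, G. M. Ziegler, *Face numbers of centrally symmetric polytopes produced from split graphs*, arXiv:1201.5790.
- [FVW] D. Faifman, C. Vernicos, C. Walsh, *Volume growth of Funk geometry and the flags of polytopes*, arXiv:2306.09268.
- [Han] O. Hanner, *Intersections of translates of convex bodies*, Math. Scand. 4 (1956).
- [HL] A. B. Hansen, Å. Lima, *The structure of finite dimensional Banach spaces with the 3.2 intersection property*, Acta Math. 146 (1981).
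- [Kal] G. Kalai, *The number of faces of centrally-symmetric polytopes*, Graphs Combin. 5 (1989), 389–391.
- [Kar] R. Karasev, *Mahler's conjecture for some hyperplane sections*, Israel J. Math. 241 (2021), 795–815.
- [Kat] G. O. H. Katona, *A simple proof of the Erdős–Chao Ko–Rado theorem*, J. Combin. Theory Ser. B 13 (1972).
- [Lad] S. Ladkani, *On the periodicity of Coxeter transformations and the non-negativity of their Euler forms*, Linear Algebra Appl. 428 (2008).
- [OAI] OpenAI, *The symmetric Mahler conjecture and its equality cases*, preprint, 2026.
- [RS] C. A. Rogers, G. C. Shephard, *Convex bodies associated with a given convex body*, J. London Math. Soc. 33 (1958).
- [Sta] R. P. Stanley, *On the number of faces of centrally-symmetric simplicial polytopes*, Graphs Combin. 3 (1987).
- [SW] R. Sanyal, M. Winter, *Kalai's $3^d$ conjecture for unconditional and locally anti-blocking polytopes*, arXiv:2308.02909.
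- [SWZ] R. Sanyal, A. Werner, G. M. Ziegler, *On Kalai's conjectures concerning centrally symmetric polytopes*, Discrete Comput. Geom. 41 (2009), 183–198.
- [Win] M. Winter, *A relation between Mahler volume and flag number for convex polytopes*, arXiv:2610.09990.
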